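\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\DSD}{\mathrm{DSD}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Small systems driven to the critical point]{Particle-number distributions of small systems driven to the critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the kinetic model of Klebanov and \v{S}umbera, the particle number at the critical point has the Discrete Stable distribution of index $\gamma$, provided that the system stays in equilibrium while it is heated. We remove this assumption and extend the model to general bimolecular kinetics, with or without detailed balance. We find the renormalized particle-number distribution of $M$ seeds up to a total variation error that vanishes as $M\to\infty$, uniformly over all heating protocols. The protocol enters through a single exponential functional of Brownian motion.

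This gives a necessary and sufficient condition for convergence to the Discrete Stable distribution and a complete list of the other possible limits. No protocol reaches critical equilibrium before the time $\gamma^{-2}\log M$. A sudden quench attains this bound, whereas a linear ramp needs a time much longer than $M^{1/\gamma}$. On its way to equilibrium, the quenched system passes through Discrete Stable distributions of every index between $1$ and $\gamma$.
\end{abstract}

\maketitle
{\bf Keywords:} discrete stable distribution; thinning; infinite divisibility; scalability; birth-death processes; critical point; heating protocols; exponential functionals; small systems.

\tableofcontents

\begin{flushright}
{\it Motto: Festina lente.}
\end{flushright}

\section{Introduction}

A small system, such as the fireball formed in a nuclear collision, spends only a finite time near its critical point (CP). Its fluctuations may therefore depend on the way in which the CP was approached. This is the subject of the Kibble--Zurek theory \cite{Kibble,Zurek}, which has been used to obtain scaling forms for non-equilibrium critical cumulants \cite{MVY}.

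Klebanov and \v{S}umbera \cite[Section 5]{KS} proposed a model of the liquid-vapor transition in which the whole particle-number distribution can be studied. Poisson-distributed seeds grow independently through the processes $1\to2$, $2\to3$ and $2\to1$. At the CP, the stationary size of a seed has the Sibuya distribution (see also \cite{KS2}). The total number of particles then has the {\it Discrete Stable distribution} (DSD) of Steutel and van Harn \cite{SvH79}, a fixed point of the renormalization that adds two copies of the system and thins the sum. The derivation is quasi-static: it uses the stationary solution of the birth-death (B-D) equations at every stage of the heating. It leaves open whether a system heated at a finite rate reaches the DSD, how long this takes, and what is observed otherwise.

Much is known when the rates do not depend on time. Stationary tails of chains with polynomial rates or asymptotically zero drift are studied in \cite{XHW,DKW}, and convergence to Poisson-Tweedie and discrete tempered stable distributions in \cite{JK,Grabchak}. Buraczewski, Collamore, Damek and Zienkiewicz \cite{BCDZ} found how the power tail of an affine random recursion builds up in time. Sums of many exponentials of Brownian motions, as in the random energy model, have stable limits whose index depends on the ratio of time to the logarithm of the number of terms \cite{BKL,BBM,Kabluchko}. These results do not cover a system whose distance from the CP changes with time.

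Here we treat an arbitrary time dependence. Our main result, Theorem \ref{main}, gives the distribution of the renormalized particle number uniformly over all heating protocols and all durations. It holds for a class of bimolecular kinetics that contains the model of \cite{KS}, and the equilibrium distribution of \cite{KS} is the special case of infinite waiting time. The proof uses two known ideas. One is the linearization of the stochastic logistic equation by the substitution $x\to1/x$ (see, e.g., \cite{CDD}). The other is Goldie's implicit renewal method \cite{Goldie}, which compares a process with a purely multiplicative one and integrates the discrepancy. The main work is to make this comparison uniform when the rates vary arbitrarily in time.

Section \ref{family} constructs the limiting distributions. Section \ref{kinetic} defines the kinetic models and relates them to Brownian motion. Section \ref{CP} proves the main theorem, classifies all limits and works out several protocols. Section \ref{early} describes a quenched system before it reaches equilibrium.

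\section{Construction and Properties of a Family of Scalable Distributions}\label{family}

\subsection{Thinning and discrete stability}
Let $S$ be a non-negative integer-valued random variable (r.v.) with probability generating function (p.g.f.) $Q(w)$. For $0<a\le1$, the {\it thinned} r.v.\ $a\odot S$ has p.g.f.\ $Q(1-a+aw)$. It counts the particles in a fraction $a$ of the volume. As in \cite{KS}, the distribution is called {\it scalable} if $Q(1-a+aw)$ is a p.g.f.\ for all $a>0$.

We write $\DSD(\gamma,\lambda)$ for the distribution with p.g.f.\ $\exp\{-\lambda(1-w)^\gamma\}$. It is a fixed point of the renormalization map
\begin{equation}\label{RG}
\mathcal{T}Q(w):=Q(1-a+aw)^2,\qquad a=2^{-1/\gamma}.
\end{equation}

We use the following fact without further comment. If a sequence of p.g.f.s converges on $[0,1)$ to a p.g.f., then the distributions converge in the total variation distance $\dtv$. This follows from the continuity theorem and Scheff\'e's lemma.

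\subsection{The distributions $\D(J)$}
Fix $0<\gamma<1$ and $\lambda>0$. For $\theta>0$ put
\begin{equation}\label{hH}
h(p):=1-e^{-\theta/p},\qquad H(j):=\int_0^\infty h(p+j)\,p^{\gamma-1}dp,\qquad H(\infty):=0 .
\end{equation}
The derivatives of $h$ are bounded near $0$, and $h$ is an analytic function of $1/p$ that vanishes at $p=\infty$. Hence
\begin{equation}\label{hbound}
|h^{(k)}(p)|\le C(1+p)^{-k-1},\qquad p>0,\quad 0\le k\le4 .
\end{equation}
In particular, $H$ is Lipschitz and decreases from $H(0)=\theta^\gamma\,\Gamma(1-\gamma)/\gamma$ to $0$. For a r.v.\ $J$ with values in $[0,\infty]$ define
\begin{equation}\label{Psi}
\Psi_J(\theta):=\frac{\gamma}{\Gamma(1-\gamma)}\,\E H(J)
=\frac{\gamma}{\Gamma(1-\gamma)}\,\E\int_0^\infty\bigl(1-e^{-\theta/(p+J)}\bigr)p^{\gamma-1}dp .
\end{equation}

\begin{Proposition}\label{DJ}\mbox{}
\begin{enumerate}[label=(\Roman*)]
\item The function $\exp\{-\lambda\Psi_J(1-w)\}$ is the p.g.f.\ of an infinitely divisible and scalable distribution $\D(J)$, and $\D(0)=\DSD(\gamma,\lambda)$.
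\item $\D(J)$ determines the distribution of $J$. A sequence $\D(J_k)$ converges iff $J_k$ converges in distribution in $[0,\infty]$ to some $J$, and the limit is then $\D(J)$.
\item $\mathcal{T}\D(J)=\D(2^{1/\gamma}J)$.
\end{enumerate}
\end{Proposition}
\begin{proof}
(I) The substitution $x=1/(p+J)$ gives $\Psi_J(\theta)=\int_0^\infty(1-e^{-\theta x})\,\nu_J(dx)$, where
\begin{equation}\label{levy}
\nu_J(x,\infty)=\frac{1}{\Gamma(1-\gamma)}\,\E\Bigl(\frac1x-J\Bigr)_+^{\gamma}.
\end{equation}
Since $\Psi_J(\theta)\le\Psi_0(\theta)=\theta^\gamma$, the function $e^{-\lambda\Psi_J}$ is the Laplace transform of an infinitely divisible distribution on $[0,\infty)$. The corresponding Poisson mixture is infinitely divisible and scalable.

(II) The p.g.f.\ determines $\Psi_J$ on $(0,1]$, hence on $(0,\infty)$ by analyticity, and hence $\nu_J$. The Laplace transform of $u\mapsto\E(u-J)_+^\gamma$ is $\Gamma(1+\gamma)t^{-1-\gamma}\E e^{-tJ}$, so $\nu_J$ determines the distribution of $J$. The rest follows because $H$ is continuous on the compact space $[0,\infty]$.

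(III) Substituting $p=ap'$ in \eqref{Psi} gives $\Psi_J(a\theta)=a^\gamma\Psi_{J/a}(\theta)$.
\end{proof}

Thus $J$ acts as a random distance from the fixed point, and renormalization magnifies it. If $J$ equals $0$ with probability $q$ and $\infty$ otherwise, then $\D(J)=\DSD(\gamma,q\lambda)$. By (II) and (III), these are the only fixed points of $\mathcal{T}$ in the family. The $k$-th factorial cumulant of $\D(J)$, finite or not, is
\begin{equation}\label{cum}
\lambda\int_0^\infty x^k\nu_J(dx)=\lambda\,\frac{\Gamma(1+\gamma)\Gamma(k-\gamma)}{\Gamma(1-\gamma)\Gamma(k)}\;\E J^{\gamma-k}.
\end{equation}

\begin{Example}\label{PT}
Let $G_b$ denote a gamma r.v.\ with shape $b$ and unit scale, and take $J=\kappa/G_\gamma$ with $\kappa>0$. Then
\[
\frac{d}{du}\E(u-J)_+^\gamma=\frac{\gamma}{\Gamma(\gamma)}\int_{\kappa/u}^\infty(ug-\kappa)^{\gamma-1}e^{-g}dg=\gamma u^{\gamma-1}e^{-\kappa/u}.
\]
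So $\nu_J$ has density $\gamma x^{-1-\gamma}e^{-\kappa x}/\Gamma(1-\gamma)$, and $\Psi_J(\theta)=(\kappa+\theta)^\gamma-\kappa^\gamma$. This is the {\it Poisson-Tweedie} distribution \cite{JK}, that is, the compound Poisson Extended Sibuya distribution that describes equilibrium below the CP in \cite{KS}.
\end{Example}

\section{Kinetic Models with Time-Dependent Rates}\label{kinetic}

\subsection{Rates and heating protocols}
The size of a seed is a Markov chain on an infinite set $\mathcal{X}\subset\{1,2,\ldots\}$. It jumps from $n$ to $n+d$ at rate $q_\eps(n,d)$, where $0<|d|\le\ell$ for a fixed $\ell$. The rates depend continuously on a parameter $\eps\in[0,\eps_0]$, the distance from the CP. The generator is
\[
L_\eps f(n)=\sum_d q_\eps(n,d)\bigl[f(n+d)-f(n)\bigr].
\]
We assume that for some $\gamma<1$, uniformly in $n$ and $\eps$:
\begin{enumerate}[label=(A\arabic*)]
\item the {\it critical chain}, with rates $q_0$, is irreducible on $\mathcal{X}$, and
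\[
\sum_d d\,q_0(n,d)=(1-\gamma)n+O(1),\qquad \sum_d d^2q_0(n,d)=2n^2+O(n);
\]
\item $q_\eps(n,d)-q_0(n,d)=O(\eps n^2)$, and
\[
\sum_d d\,\bigl[q_\eps(n,d)-q_0(n,d)\bigr]=-\eps n^2+O(\eps n).
\]
\end{enumerate}
The coefficient $2$ in (A1) only fixes the unit of time.

\begin{Example}\label{models}\mbox{}
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item The model of \cite{KS} has birth rate $\alpha_1n+\alpha_2n(n-1)$, death rate $\beta_1n(n-1)$ and fugacity $\xi=\alpha_2/\beta_1$. Put $\eps=\beta_1-\alpha_2$. Let the three constants be Lipschitz functions of $\eps$, with $\alpha_2=\beta_1=1$ and $\alpha_1=1-\gamma$ at $\eps=0$. Then (A1) and (A2) hold. For $0<\gamma<1$, the stationary p.g.f.\ at the CP is the Sibuya p.g.f.\ $1-(1-w)^\gamma$.
\item Take any finite set of mass-action reactions $k\to k+d$ with $k\le2$ and Lipschitz rate constants $c_{k,d}(\eps)$. Suppose that $\sum_d d\,c_{2,d}(\eps)=-\eps$ and $\sum_d d^2c_{2,d}(0)=2$, and that the critical chain is irreducible on $\mathcal{X}$. Then (A1) and (A2) hold with $1-\gamma=\sum_d d\,c_{1,d}(0)$, provided that this sum is positive. For instance, the reactions $1\to2$, $2\to4$, $2\to1$ with constants $1-\gamma$, $\frac13$, $\frac23+\eps$ qualify, although they violate detailed balance.
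\end{enumerate}
\end{Example}

A {\it protocol} consists of a duration $T>0$ and a piecewise continuous function $\eps:[0,T]\to[0,\eps_0]$. It need not be monotone. The protocol $\eps\equiv0$ is called a {\it quench}. Let $N_t$ be the chain with generator $L_{\eps(t)}$. The distribution of $N_0$ is fixed throughout; in \cite{KS}, $N_0=1$.

The system contains a Poisson number of independent seeds, with mean $M$. Let $S$ be their total size at time $T$. With $\theta=1-w$, the p.g.f.\ of $a\odot S$ is $\exp\{-F(\theta')\}$, where
\begin{equation}\label{F}
F(\theta):=M\,\E\bigl(1-e^{-\theta aN_T}\bigr),\qquad \theta':=-a^{-1}\log(1-a\theta).
\end{equation}
The function $F$ is increasing and concave with $F(0)=0$, so $F(\theta)\le F(\theta')\le(\theta'/\theta)F(\theta)$. As $a\to0$ we have $\theta'/\theta\to1$. It therefore suffices to find the limit of $F(\theta)$.

Below, $C$ and $c$ denote positive constants that may depend on the rates, on the distribution of $N_0$ and on $\theta$, but not on $M$ or on the protocol.

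\subsection{Moments and relaxation}
Put $\psi(s):=s(s-\gamma)$. For fixed $s\in(0,2]$, Taylor's formula gives
\begin{equation}\label{power}
L_0n^s=n^s\bigl[\psi(s)+O(1/n)\bigr],\qquad (L_\eps-L_0)n^s=\eps n^s\bigl[-sn+O(1)\bigr].
\end{equation}
In particular $L_\eps n^2\le Cn^2$, so the chain does not explode. If $\E N_0^2<\infty$, the second moments of the stopped chain are bounded on bounded time intervals. Dynkin's formula for the critical chain then holds for every $f$ with $|f|+|L_0f|\le Cn$.

\begin{Proposition}\label{mix}
Let $0<\gamma<1$ and $\E N_0^\gamma<\infty$.
\begin{enumerate}[label=(\Roman*)]
\item The critical chain has a stationary distribution $\Pi$, and $\sum_n\Pi_nn^{\gamma/2}<\infty$.
\item For every $\eta>0$ there are $t_0,\delta>0$ such that, for every protocol and every $t\in[t_0,T]$ with $\int_{t-t_0}^t\eps(u)du\le\delta$, we have $\dtv(N_t,\Pi)\le\eta$.
\end{enumerate}
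\end{Proposition}
\begin{proof}
Since $\psi(\gamma/2)<0$, \eqref{power} gives $L_\eps n^{\gamma/2}\le C-cn^{\gamma/2}$ uniformly in $\eps$. For $\eps=0$ this is the Foster--Lyapunov condition \cite{MT}. It implies (I), and also convergence to $\Pi$ in total variation from every starting point. For a general protocol it gives $\E N_t^{\gamma/2}\le C$.

Choose a finite set $\mathcal{F}$ with $\PP(N_t\notin\mathcal{F})\le\eta/4$ for all $t$ and all protocols. Choose $t_0$ so that the critical chain, started anywhere in $\mathcal{F}$, is within $\eta/4$ of $\Pi$ at time $t_0$. Choose $n_1$ so that it stays below $n_1$ until then with probability at least $1-\eta/4$.

Start a critical chain from $N_{t-t_0}$, and let the two chains make common jumps at rates $\min(q_\eps,q_0)$. While they agree and are below $n_1$, they separate at rate at most $C\eps n_1^2$, by (A2). Hence $\dtv(N_t,\Pi)\le3\eta/4+Cn_1^2\delta$, and a small $\delta$ gives (II).
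\end{proof}

The next proposition shows that the amplitudes in our limit theorems do not vanish.

\begin{Proposition}\label{pos}\mbox{}
\begin{enumerate}[label=(\Roman*)]
\item If $0<\gamma<1$, then $R:=\sum_n\Pi_n\,L_0n^\gamma$ is finite and positive.
\item If $\eps\equiv0$, $\E N_0^2<\infty$ and $\max(\gamma,0)<s\le1$, then $\E N_t^s\ge c\,e^{\psi(s)t}$ for $t\ge1$, where $c>0$ depends on $s$.
\end{enumerate}
\end{Proposition}
\begin{proof}
Let $0<s\le1$ and $s\ge\gamma$. Then $\psi(s)>\psi(s/2)$ and $s/2>s-1$. For $A\ge1$ put $g_0(n)=n^s-An^{s/2}$. By \eqref{power},
\[
\bigl(L_0-\psi(s)\bigr)g_0(n)=O(n^{s-1})+An^{s/2}\bigl[\psi(s)-\psi(s/2)+O(1/n)\bigr].
\]
This is positive for $n>n_1$, where $n_1\ge1$ does not depend on $A$. Take $A=n_1^{s/2}$ and $g=\max(g_0,0)$. For $n>n_1$ we have $g(n)=g_0(n)$, so $L_0g\ge L_0g_0>\psi(s)g$. For $n\le n_1$ we have $g(n)=0$, so $L_0g\ge0$. Thus $L_0g\ge\psi(s)g$ everywhere.

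It follows that $e^{-\psi(s)t}\E g(N_t)$ is non-decreasing. It is positive at $t=1$ by irreducibility. Since $g\le n^s$, this proves (II).

For (I), take $s=\gamma$. The sum $R$ converges because $L_0n^\gamma=O(n^{\gamma-1})$. The function $f=n^\gamma-g$ equals $An^{\gamma/2}$ for large $n$, so $f$ and $L_0f$ are $\Pi$-integrable. Averaging Dynkin's formula over a starting point with distribution $\Pi$ gives $\sum_n\Pi_nL_0f(n)=0$. Therefore $R=\sum_n\Pi_nL_0g(n)>0$.
\end{proof}

\subsection{Comparison with Brownian motion}
Let $B$ be a standard Brownian motion independent of the chain. For $y\in\mathbb{R}$ put
\[
V_r:=\sqrt2B_r-\gamma r,\qquad Y_r:=y+V_r,\qquad I_r:=\int_0^r\bar\eps(u)e^{Y_u}du,
\]
where $\bar\eps(r):=\eps(T-r)$ for $r\le T$ and $\bar\eps(r):=0$ for $r>T$. The time $r$ runs backwards from the moment of observation. Note that $e^{\gamma Y_r}$ is a martingale.

Large seeds behave approximately like the logistic diffusion with generator
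\[
\A_\eps:=x^2\partial_x^2+\bigl[(1-\gamma)x-\eps x^2\bigr]\partial_x .
\]
We write $\Delta_\eps:=L_\eps-\A_\eps$ for the discrepancy. For $z\in\mathbb{R}$, $j\ge0$, $x\ge1$ and $p:=e^z/x$, define
\[
\phi(z,j,x):=e^{\gamma z}h(p+j),\qquad
\rho(z,j,x):=\frac{e^{\gamma z}\,p}{(1+p+j)^2},\qquad
\omega(z,j):=\frac{e^{\gamma z}}{1+e^z+j},
\]
and let $\omega(z):=\omega(z,0)$. The operators $L_\eps$, $\A_\eps$ and $\Delta_\eps$ act on the last variable.

\begin{Proposition}\label{dual}
For every $\gamma<1$ and $n\in\mathcal{X}$,
\begin{equation}\label{bounds}
|\Delta_0\phi|+|\partial_j\Delta_0\phi|\le C\omega(z,j),\qquad
|(\Delta_\eps-\Delta_0)\phi|\le C\eps\,\rho(z,j,n).
\end{equation}
Moreover, with $a=e^{-y}$,
\begin{equation}\label{duhamel}
e^{\gamma y}\,\E\bigl(1-e^{-\theta aN_T}\bigr)=\E\phi(Y_T,I_T,N_0)+\int_0^T\E\,(\Delta_{\bar\eps(r)}\phi)(Y_r,I_r,N_{T-r})\,dr .
\end{equation}
\end{Proposition}
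\begin{proof}
Let $\Theta=p\,\partial_p$, so that $x\partial_x=-\Theta$. For $k=1,2,3$, the operator $x^k\partial_x^k$ is a linear combination of $p^i\partial_p^i$ with $1\le i\le k$. Hence \eqref{hbound} gives $|x^k\partial_x^k\phi|\le C\rho$. The same bound holds for $\partial_j\phi$ in place of $\phi$. If $x$ lies between $n$ and $n+d\ge1$, then $1/(\ell+1)\le x/n\le\ell+1$, so $\rho(z,j,x)\le C\rho(z,j,n)$.

Taylor's formula with a third-order remainder and (A1) now give
\[
|\Delta_0\phi|+|\partial_j\Delta_0\phi|\le C\,\frac{\rho}{n}\le\frac{Ce^{\gamma z}}{n+e^z+nj}\le C\omega(z,j).
\]
Taylor's formula with a second-order remainder and (A2) give
\[
(L_\eps-L_0)\phi=-\eps n^2\partial_x\phi+O(\eps\rho)=(\A_\eps-\A_0)\phi+O(\eps\rho).
\]
This proves \eqref{bounds}.

Next, both $(\partial_z^2-\gamma\partial_z)\phi$ and $\A_0\phi$ equal $e^{\gamma z}(\Theta^2+\gamma\Theta)h(p+j)$. Also $-x^2\partial_x\phi=e^z\partial_j\phi$. Therefore
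\begin{equation}\label{intertwine}
\bigl(\partial_z^2-\gamma\partial_z+\eps e^z\partial_j\bigr)\phi=\A_\eps\phi .
\end{equation}
For $\eps=\bar\eps(r)$, the operator on the left is the generator of $(Y_r,I_r)$. Put $u(r,n)=\E\phi(Y_r,I_r,n)$. Since $|\partial_z\phi|\le Ce^{\gamma z}$, It\^o's formula shows that $u$ is absolutely continuous in $r$, with $\partial_ru=\E(\A_{\bar\eps(r)}\phi)(Y_r,I_r,n)$. Consequently
\[
u(T-t,N_t)-\int_0^tb(t',N_{t'})\,dt',\qquad b(t,n):=\E(\Delta_{\eps(t)}\phi)(Y_{T-t},I_{T-t},n),
\]
is a local martingale. Both $|u|$ and $|b|$ are at most $Ce^{\gamma y}$, so it is a bounded martingale on $[0,T]$. Equating its expectations at $t=0$ and $t=T$ gives \eqref{duhamel}, because $u(0,n)=e^{\gamma y}(1-e^{-\theta an})$.
\end{proof}

\section{Particle Distribution on the Way to the Critical Point}\label{CP}

Throughout this section, $0<\gamma<1$, $\E N_0^\gamma<\infty$, and
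\[
a=M^{-1/\gamma},\qquad \lambda=\gamma^{-2}\,\Gamma(1-\gamma)\,R .
\]
For $M=2^k$, the distribution of $a\odot S$ is the $k$-th iterate of the map \eqref{RG}, applied to a system with one seed on average.

\subsection{Arbitrary heating protocols}
To each protocol we attach the r.v.
\begin{equation}\label{JM}
J_M:=M^{1/\gamma}\Bigl[e^{V_T}+\int_0^T\eps(T-r)\,e^{V_r}dr\Bigr].
\end{equation}
The first term records the finite age of the system, and the second its past distance from the CP.

\begin{Theorem}\label{main}
Assume {\rm(A1)} and {\rm(A2)}. Then
\[
\lim_{M\to\infty}\ \sup\ \dtv\bigl(a\odot S,\ \D(J_M)\bigr)=0,
\]
where the supremum is taken over all protocols, of all durations.
\end{Theorem}
\begin{proof}
We shall prove that, for each $\theta>0$,
\begin{equation}\label{goal}
F(\theta)=\lambda\Psi_{J_M}(\theta)+o(1).
\end{equation}
Here and below, $o(1)$ is uniform over protocols. This suffices. Indeed, any sequence of protocols has a subsequence along which $J_M$ converges in distribution to some $J$ in $[0,\infty]$, and then both $a\odot S$ and $\D(J_M)$ converge to $\D(J)$.

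Take $y=\gamma^{-1}\log M$, so that $e^{\gamma y}=M$ and $J_M=I_T+e^{Y_T}$. By \eqref{duhamel}, $F(\theta)=F_1+F_2+F_3$, where
\begin{align*}
F_1&=\E\phi(Y_T,I_T,N_0),\\
F_2&=\E\int_0^T\bigl((\Delta_{\bar\eps(r)}-\Delta_0)\phi\bigr)(Y_r,I_r,N_{T-r})\,dr,\\
F_3&=\E\int_0^T(\Delta_0\phi)(Y_r,I_r,N_{T-r})\,dr .
\end{align*}
We use two standard facts about Brownian motion with drift:
\begin{equation}\label{green}
\PP\Bigl(\sup_rV_r\ge b\Bigr)=e^{-\gamma b},\qquad
\E\int_0^\infty f(Y_r)\,dr=\frac1\gamma\int f(z)\min\bigl(1,e^{-\gamma(z-y)}\bigr)dz,
\end{equation}
for $b\ge0$ and $f\ge0$. Put $K=y^{1/4}$. Then
\begin{equation}\label{anti}
\sup_{r\ge0}\PP(|Y_r|\le6K)=o(1).
\end{equation}
For $r\le y/(2\gamma)$ this follows from Chebyshev's inequality, since $Y_r$ has mean at least $y/2$ and variance at most $y/\gamma$. For larger $r$, the density of $Y_r$ is $O(y^{-1/2})$.

\smallskip
{\it Step 1. Two events.} Let $\Lambda(r)=\int_0^r\bar\eps(u)du$, and define the deterministic times
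\[
r_*=\max\{r\in[0,T]:\Lambda(r)\le e^{-3K}\},\qquad r_0=\max(r_*-K,0).
\]
Let $\tau$ be the first time at which $Y$ hits $K$. Consider the events
\begin{align*}
\Omega_+&=\{Y_r\ge4K\text{ for all }r\le r_*\},\\
\Omega_-&=\Bigl\{\sup_{r\ge r_0}Y_r\le-K,\quad\int_{r_0}^\infty e^{Y_r}dr\le e^{-K},\quad\sup_{r\ge\tau}Y_r\le2K\Bigr\}.
\end{align*}
On $\Omega_+$ we have $\tau>r_*$, and on $\Omega_-$ we have $\tau<r_0$. We claim that
\begin{equation}\label{dich}
\PP(\Omega_+\cup\Omega_-)=1-o(1).
\end{equation}
By \eqref{anti} we may assume that $|Y_{r_0}|>6K$.

Suppose that $Y_{r_0}>6K$ and $\Omega_+$ fails. Then either $Y$ hits $4K$ and later climbs to $6K$, or it drops by $2K$ during $[r_0,r_0+K]$. The first event has probability at most $e^{-2\gamma K}$. The second requires a drop of $\sqrt2B$ by $K$, and has probability at most $2e^{-K/4}$.

Suppose that $Y_{r_0}<-6K$. The r.v.s $\sup_rV_r$ and $\int_0^\infty e^{V_r}dr$ are finite almost surely. By the Markov property at $r_0$, the first two conditions of $\Omega_-$ therefore fail with probability $o(1)$. The third fails with probability $e^{-\gamma K}$. This proves \eqref{dich}.

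If $r_*<T$, then $\Lambda(r_*)=e^{-3K}$, so $I_{r_*}\ge e^K$ on $\Omega_+$. Hence, whether or not $r_*<T$,
\begin{equation}\label{plus}
e^{Y_r}+I_r\ge e^K\quad\text{for all }r\le T,\qquad\text{on }\Omega_+ .
\end{equation}
On $\Omega_-$, splitting the integral $I_T-I_\tau$ at $r_0$ gives
\begin{equation}\label{minus}
0\le J_M-I_\tau\le e^{2K}\Lambda(r_0)+\eps_0e^{-K}+e^{-K}\le(2+\eps_0)e^{-K}.
\end{equation}

\smallskip
{\it Step 2. The terms $F_1$ and $F_2$ vanish.} By \eqref{hbound}, $\phi(z,j,n)\le Cn^\gamma\omega(z-\log n)$. The function $\omega$ is at most $1$ and tends to $0$ at $\pm\infty$. So \eqref{anti} gives $\sup_T\E\omega(Y_T-\log n)=o(1)$ for each $n$. Since $\E N_0^\gamma<\infty$, dominated convergence yields $F_1=o(1)$.

Put $\eta=(1-\gamma)/2$. We have $p\le e^z$, and $(1+p+j)^2$ is at least each of $(1+j)^{1+\eta}$ and $p^{1-\eta}(1+j)^{1+\eta}$. Using the first bound for $z\le0$ and the second for $z>0$, we obtain
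\[
\rho(z,j,n)\le e^z\min(1,e^{-\eta z})\,(1+j)^{-1-\eta}.
\]
Since $dI_r=\bar\eps(r)e^{Y_r}dr$, \eqref{bounds} gives $|F_2|\le C\,\E X$, where
\[
X:=\int_0^T\min(1,e^{-\eta Y_r})\,(1+I_r)^{-1-\eta}\,dI_r\le\frac1\eta .
\]
On $\Omega_+$, the times $r\le r_*$ contribute at most $e^{-4\eta K}/\eta$ to $X$. The remaining times, if any, have $I_r\ge e^K$ and contribute at most $e^{-\eta K}/\eta$. On $\Omega_-$, the times $r\le\tau$ contribute at most $e^{-\eta K}/\eta$. The remaining times contribute at most $I_T-I_\tau=O(e^{-K})$, by \eqref{minus}. Together with \eqref{dich}, this gives $F_2=o(1)$.

\smallskip
{\it Step 3. The term $F_3$.} The time integral in $F_3$ is bounded in absolute value by $CW$, where $W=\int_0^\infty\omega(Y_r)dr$. By \eqref{green} and the Markov property,
\[
\E W\le\frac1\gamma\int\omega(z)dz<\infty,\qquad \E W^2\le2\Bigl(\frac1\gamma\int\omega(z)dz\Bigr)^2 .
\]
Hence events of probability $o(1)$ contribute $o(1)$ to $F_3$. By \eqref{plus}, the contribution of $\Omega_+$ is at most
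\[
\frac C\gamma\int\frac{e^{\gamma z}}{\max(e^z,e^K)}\,dz=o(1).
\]

It remains to consider $\Omega_-$. This event is empty unless $r_0>0$, in which case $r_*=r_0+K$. We make three changes, each of which costs $o(1)$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item We restrict the integral to $[\tau,r_0]$. Outside this interval $|Y_r|\ge K$, so the cost is at most $C\int_{|z|\ge K}\omega(z)dz$.
\item We replace $I_r$ by $I_\tau$. By \eqref{bounds} and \eqref{minus}, the cost is at most $Ce^{-K}\E W$.
\item We replace the distribution of $N_{T-r}$ by $\Pi$. Since the chain is independent of $Y$, the cost is at most $C\,\E W\sup_{r\le r_0}\dtv(N_{T-r},\Pi)$. For $r\le r_0$ we have $T-r\ge K$, and the integral of $\eps$ over $[T-r-K,T-r]$ is at most $\Lambda(r_*)\le e^{-3K}$. So the supremum is $o(1)$ by Proposition \ref{mix}(II).
\end{enumerate}
Put $G(z,j)=\sum_n\Pi_n(\Delta_0\phi)(z,j,n)$, so that $|G(z,j)|\le C\omega(z)$. As in (a), we may now extend the integral to $[\tau,\infty)$. By \eqref{dich}, we may also replace $\Omega_-$ by the event $\{\tau\le r_*\}$, which is determined by the path up to time $\tau$. The strong Markov property and \eqref{green} give
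\begin{align*}
F_3&=\E\Bigl[\mathbf{1}_{\{\tau\le r_*\}}\int_\tau^\infty G(Y_r,I_\tau)\,dr\Bigr]+o(1)\\
&=\frac1\gamma\,\E\Bigl[\mathbf{1}_{\{\tau\le r_*\}}\int G(z,I_\tau)\,dz\Bigr]+o(1).
\end{align*}
In the second line we dropped the factor $\min(1,e^{-\gamma(z-K)})$, which differs from $1$ only for $z>K$.

The substitution $p=e^z/x$ gives $\int\phi(z,j,x)dz=x^\gamma H(j)$. We may differentiate this identity twice in $x$ under the integral sign, because $\rho$ is integrable in $z$, locally uniformly in $x$. Since $\A_0x^\gamma=0$, it follows that $\int G(z,j)dz=R\,H(j)$.

Finally, $H(I_\tau)=H(J_M)+o(1)$ on $\Omega_-$ by \eqref{minus}, and $H(J_M)\le H(e^K)=o(1)$ on $\Omega_+$ by \eqref{plus}. Therefore
\[
F_3=\frac R\gamma\,\E H(J_M)+o(1)=\lambda\Psi_{J_M}(\theta)+o(1),
\]
which proves \eqref{goal}.
\end{proof}

\begin{Remark}
In the model of \cite{KS}, $\lambda=1$. To see this, take $\eps\equiv0$ and let $T\to\infty$ at fixed $M$. Then $J_M\to0$ and $N_T$ converges to the Sibuya distribution, so $a\odot S$ converges to $\DSD(\gamma,1)$ for every $M$. This is the equilibrium result of \cite{KS}. Since Theorem \ref{main} is uniform in $T$, it forces $\lambda=1$. For other kinetics, the details of the rates affect the limit only through $\gamma$ and $\lambda$.
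\end{Remark}

\subsection{Convergence to the fixed point}
From now on the protocol may depend on $M$. Let $\Phi$ be the standard normal distribution function, and put
\[
T_M(x):=\gamma^{-2}\bigl(\log M+x\sqrt{2\log M}\bigr),\qquad x\in\mathbb{R}.
\]

\begin{Corollary}\label{crit}
Let $M\to\infty$.
\begin{enumerate}[label=(\Roman*)]
\item The r.v.\ $a\odot S$ converges in distribution iff $J_M$ converges in distribution in $[0,\infty]$ to some $J$. The limit is then $\D(J)$.
\item The limit is the equilibrium distribution $\DSD(\gamma,\lambda)$ iff $J_M\to0$ in probability.
\item For every protocol, convergence to $\DSD(\gamma,\lambda)$ requires
\begin{equation}\label{speed}
\frac{\gamma^2T-\log M}{\sqrt{\log M}}\to+\infty .
\end{equation}
For a quench, this condition is also sufficient. A quench of duration $T_M(x)$ leads to $\DSD(\gamma,\lambda\Phi(x))$.
\end{enumerate}
\end{Corollary}
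\begin{proof}
Parts (I) and (II) follow from Theorem \ref{main} and Proposition \ref{DJ}(II). For (III), note that $\log J_M\ge y-\gamma T+\sqrt2B_T$, with equality for a quench. The right-hand side tends to $-\infty$ in probability iff $(\gamma T-y)/\sqrt T\to\infty$, which is equivalent to \eqref{speed}. For a quench of duration $T_M(x)$, the ratio $\log J_M/\sqrt{2T}$ converges in distribution to $B_1-x$. So the limit $J$ equals $0$ with probability $\Phi(x)$, and $\infty$ otherwise.
\end{proof}

\subsection{All limiting distributions}
For a locally finite measure $m$ on $[0,\infty)$, put
\[
A(m):=\int_{[0,\infty)}e^{V_r}\,m(dr)\in[0,\infty].
\]

\begin{Theorem}\label{all}
The distributions that occur as limits of $a\odot S$, along sequences $M\to\infty$ with arbitrary protocols, are exactly those with p.g.f.
\begin{equation}\label{alllim}
\exp\bigl\{-q\lambda\,\Psi_{A(m)}(1-w)\bigr\},
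\end{equation}
where $0\le q\le1$ and $m$ is a locally finite measure on $[0,\infty)$.
\end{Theorem}
\begin{proof}
We have $J_M=A(m_M)$, where $m_M(dr)=M^{1/\gamma}[\bar\eps(r)dr+\delta_T(dr)]$. Suppose that $J_M\to J$ in distribution. If $m_M[0,b]$ is unbounded for some $b$, then $J=\infty$, and we take $q=0$.

Otherwise, pass to a subsequence along which $m_M\to m$ vaguely. Let $A_b$ denote the integral $A$ restricted to $[0,b]$. If $m\{b\}=0$, then $A_b(m_M)\to A_b(m)$ almost surely. Also $A_b(m)\uparrow A(m)$ as $b\to\infty$. A diagonal argument gives $b_M\to\infty$ such that $A_{b_M}(m_M)\to A(m)$ in probability in $[0,\infty]$.

The remainder $X_M=J_M-A_{b_M}(m_M)$ is the product of $\exp(V_{b_M})$ and an independent factor. The density of $V_{b_M}$ tends to zero uniformly, so $\PP(1/k\le X_M\le k)\to0$ for every $k$. Along a further subsequence, $(V,X_M)$ therefore converges in distribution to a pair $(V,X)$ with $X\in\{0,\infty\}$.

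Fix $b$. For large $M$, the r.v.\ $X_Me^{-V_b}$ is independent of $(V_r)_{r\le b}$. Its limit is $Xe^{-V_b}=X$, so $X$ is independent of $(V_r)_{r\le b}$ too. As $b$ is arbitrary, $X$ is independent of $V$. Thus $J$ has the distribution of $A(m)+X$, and $\Psi_J=q\Psi_{A(m)}$ with $q=\PP(X=0)$.

Conversely, let $m(dr)=\mu(r)dr$ with $\mu$ continuous and compactly supported, and let $q=\Phi(x)$. For large $M$, take $T=T_M(x)$ and $\eps(T-r)=M^{-1/\gamma}\mu(r)$. Then $J_M=A(m)+M^{1/\gamma}e^{V_T}$. The argument above applies with $b_M=T/2$, and the proof of Corollary \ref{crit} gives $\PP(X=0)=\Phi(x)$. So the limit is \eqref{alllim}. A general pair $(q,m)$ is approximated by such pairs, by truncating and smoothing $m$. The set of limits is closed, which completes the proof.
\end{proof}

\subsection{Examples of protocols}
We use Dufresne's identity \cite{Dufresne}: for $b>0$, the integral $\int_0^\infty e^{\sqrt2B_r-br}dr$ has the distribution of $1/G_b$.

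\begin{Example}\mbox{}
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item {\it Waiting below the CP.} Let $\eps\equiv\kappa M^{-1/\gamma}$, and let $T$ satisfy \eqref{speed}. Then $J_M\to\kappa/G_\gamma$ in distribution. We recover the equilibrium Poisson-Tweedie distribution of Example \ref{PT}.

\item {\it Power-law ramps.} Let $\eps(t)=\eps_0(1-t/T)^k$ with $k>0$, and suppose that $\eps_0M^{1/\gamma}T^{-k}\to\kappa\in[0,\infty]$. Then \eqref{JM} gives
\[
J=\kappa\int_0^\infty r^ke^{V_r}dr .
\]
The equilibrium DSD is obtained iff $\kappa=0$. For $0<\kappa<\infty$ we have $J\ge c\min_{r\le1}e^{V_r}$, so all negative moments of $J$ are finite. By \eqref{cum}, the limit then has finite moments of all orders, although the system is observed exactly at the CP.

\item {\it Slow exponential heating.} Let $\eps(t)=\eps_0e^{-vt}$ with $0<v<\gamma$, and suppose that $M^{1/\gamma}\eps(T)\to\kappa\in[0,\infty)$. Since $\eps(T-r)=\eps(T)e^{vr}$, we obtain
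\[
J=\kappa/G_{\gamma-v}.
\]
For $\kappa>0$, the tail index of $J$ is $\gamma-v$ instead of $\gamma$. By Proposition \ref{DJ}(II), the limit differs from every equilibrium distribution $\D(\kappa'/G_\gamma)$. So the quasi-static description fails for every such $v$, however small. By \eqref{cum}, the $k$-th factorial cumulant of the limit is its equilibrium value multiplied by
\[
\frac{\Gamma(\gamma)\,\Gamma(k-v)}{\Gamma(k)\,\Gamma(\gamma-v)}.
\]

\item {\it Fast exponential heating.} Let $\eps(t)=\eps_0e^{-vt}$ with $v\ge\gamma$, and let $T=T_M(x)$. If $v>\gamma$, then
\[
J_M=M^{1/\gamma}e^{V_T}\Bigl[1+\eps_0\int_0^Te^{-vt+V_{T-t}-V_T}dt\Bigr].
\]
The bracket is bounded in probability, so the limit is $\DSD(\gamma,\lambda\Phi(x))$, as for a quench. If $v=\gamma$, then
\[
J_M=e^{y-\gamma T}\Bigl[e^{\sqrt2B_T}+\eps_0\int_0^Te^{\sqrt2B_r}dr\Bigr].
\]
By Brownian scaling and Laplace's method, $\log J_M/\sqrt{2T}$ converges in distribution to $\max_{r\le1}B_r-x$. The limit is $\DSD(\gamma,\lambda(2\Phi(x)-1)_+)$.
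\end{enumerate}
\end{Example}

Table \ref{times} lists the durations that these formulas require for $J_M\to0$.

\begin{table}[hbt]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|}
\hline
{\bf Protocol} & {\bf Necessary and sufficient condition}\\
\hline\hline
quench, or $\eps_0e^{-vt}$ with $v\ge\gamma$ & $(\gamma^2T-\log M)/\sqrt{\log M}\to\infty$\\
\hline
$\eps_0e^{-vt}$ with $0<v<\gamma$ & $\gamma vT-\log M\to\infty$\\
\hline
$\eps_0(1-t/T)^k$ & $T\,M^{-1/(k\gamma)}\to\infty$\\
\hline
\end{tabular}
\vspace{.2cm}
\caption{Conditions for convergence to $\DSD(\gamma,\lambda)$.}\label{times}
\end{table}

\section{Discrete Stable Distributions before Equilibrium}\label{early}

For a quench much shorter than $\gamma^{-2}\log M$, the fraction $a=M^{-1/\gamma}$ of the volume is asymptotically empty. A larger fraction shows a non-trivial distribution. The following theorem is the kinetic counterpart of the stable limits in the random energy model \cite{BKL,BBM,Kabluchko}. Its amplitude has the same form as the one found for affine recursions in \cite{BCDZ}. We now allow any $\gamma<1$, including $\gamma\le0$.

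\begin{Theorem}\label{quench}
Assume {\rm(A1)}, $\eps\equiv0$ and $\E N_0^2<\infty$. Let $M,T\to\infty$ in such a way that
\[
s:=\sqrt{(\log M)/T}\to\sigma\in(0,\infty).
\]
\begin{enumerate}[label=(\Roman*)]
\item If $\max(\gamma,0)<\sigma<1$ and $a=(4\pi T)^{1/(2s)}e^{-(2s-\gamma)T}$, then $a\odot S$ converges in total variation to $\DSD(\sigma,\lambda_\sigma)$, where
\[
\lambda_\sigma=\frac{\Gamma(1-\sigma)}{\sigma}\,\lim_{t\to\infty}e^{-\psi(\sigma)t}\,\E N_t^\sigma\in(0,\infty).
\]
\item If $\sigma>1$ and $a=1/(M\,\E N_T)$, then $a\odot S$ converges in total variation to the Poisson distribution with mean $1$.
\end{enumerate}
\end{Theorem}
\begin{proof}
(I) Put $y=-\log a$ and $g_r(x)=(4\pi r)^{-1/2}e^{-x^2/(4r)}$. Completing the square, we write the density of $Y_r$ as
\[
g_r(z-y+\gamma r)=e^{(s-\gamma)(z-y)+\psi(s)r}\,g_r\bigl(z-y+(2s-\gamma)r\bigr).
\]
The choice of $a$ gives $Me^{-sy+\psi(s)T}=\sqrt{4\pi T}$. Multiplying \eqref{duhamel} by $Me^{-\gamma y}$, with $I\equiv0$, we obtain
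\begin{align*}
F(\theta)={}&\int k(0,z)\,e^{(s-\gamma)z}\,\E\phi(z,0,N_0)\,dz\\
&+\int_0^Te^{-\psi(s)t}\int k(t,z)\,e^{(s-\gamma)z}\,\E(\Delta_0\phi)(z,0,N_t)\,dz\,dt,
\end{align*}
where
\[
k(t,z)=\sqrt{4\pi T}\;g_{T-t}\bigl(z-y+(2s-\gamma)(T-t)\bigr).
\]
Since $y=(2s-\gamma)T+O(\log T)$, we have $k(t,z)\to1$ for fixed $t$ and $z$. Also $k(t,z)\le\sqrt{T/(T-t)}$.

By \eqref{hbound} and \eqref{bounds}, the factors multiplying $k$ in the two $z$-integrals are at most $Ce^{sz}/(1+e^z)$ in absolute value. For $s$ near $\sigma$, these functions have a common integrable bound. Moreover $\psi(\sigma)>0$. Hence the times $t>T/2$ contribute $O(Te^{-\psi(s)T/2})=o(1)$, and dominated convergence applies to the rest.

Now
\[
\int e^{(\sigma-\gamma)z}\phi(z,0,x)\,dz=\frac{\Gamma(1-\sigma)}{\sigma}\,\theta^\sigma x^\sigma,
\]
and, as before, this identity may be differentiated twice under the integral sign. Put $f(n)=\Delta_0n^\sigma=(L_0-\psi(\sigma))n^\sigma$, which is bounded by \eqref{power}. We conclude that
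\[
F(\theta)\to\frac{\Gamma(1-\sigma)}{\sigma}\,\theta^\sigma\Bigl[\E N_0^\sigma+\int_0^\infty e^{-\psi(\sigma)t}\,\E f(N_t)\,dt\Bigr].
\]
By Dynkin's formula, the bracket equals $\lim_{t\to\infty}e^{-\psi(\sigma)t}\E N_t^\sigma$. It is positive by Proposition \ref{pos}(II).

(II) Choose $b$ with $1<b<\min(2,\sigma^2)$, and let $\delta>0$. By \eqref{power}, $L_0n^b\le(\psi(b)+\delta)n^b+C_\delta$, so $\E N_T^b\le C_\delta'\,e^{(\psi(b)+\delta)T}$. By Proposition \ref{pos}(II), $\E N_T\ge c\,e^{\psi(1)T}$. Using $0\le x-1+e^{-x}\le x^b$ for $x\ge0$, and $\psi(b)-b\psi(1)=b(b-1)$, we get
\[
|F(\theta)-\theta|\le\theta^bMa^b\,\E N_T^b\le C_\delta''\exp\bigl\{(b-1)(b-s^2)T+\delta T\bigr\}.
\]
For small $\delta$, the right-hand side tends to zero.
\end{proof}

Let $0<\gamma<1$. Corollary \ref{crit} and Theorem \ref{quench} then describe three stages of a quench. For $T/\log M$ below $1$, the renormalized particle number is Poissonian. For $T/\log M$ between $1$ and $\gamma^{-2}$, it is Discrete Stable with index $\sqrt{(\log M)/T}$. After that, the index stays at $\gamma$.

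\begin{Remark}
The case $\alpha_1>\alpha_2=\beta_1$, considered at the end of \cite[Section 5.1]{KS}, corresponds to $\gamma<0$. The stationary weights are then proportional to $\Gamma(n-\gamma)/n!$ and are not summable. So the heavy-tailed stationary limit suggested there does not exist. Theorem \ref{quench} shows what happens instead: Discrete Stable distributions still appear, and their index runs through all of $(0,1)$.
\end{Remark}

\section{Conclusions}

We have determined the renormalized particle-number distribution of a large number of independent seeds that are driven to the CP in an arbitrary way. The kinetics enters through two constants, $\gamma$ and $\lambda$, and the history of the heating through the r.v.\ $J_M$. The equilibrium DSD of \cite{KS} is reached exactly when $J_M$ tends to zero. In all other cases the limit, if it exists, is one of the distributions \eqref{alllim}. Infinite divisibility and scalability thus persist out of equilibrium, while stability in general does not.

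The fastest way to the fixed point is a sudden quench followed by a wait of about $\gamma^{-2}\log M$. During this wait the system moves along the line of Discrete Stable distributions, starting from the Poisson one.

As in \cite{KS}, the seeds do not interact with each other. We have not treated reactions among three or more particles, the boundary case $\sigma=1$ in Theorem \ref{quench}, or the rate of convergence in Theorem \ref{main}.

\end{document}
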